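\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
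\newtheorem{remark}[theorem]{Remark}

\title{Which Gaussian covariances allow random pointwise regularity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The H\"older exponent of a Gaussian field at a given point is deterministic, but a sample path may contain random points where it takes another value. We give a necessary and sufficient condition on a covariance for this to happen for some Gaussian field with that covariance. We also compute the largest possible Hausdorff dimension of the set where the exponent exceeds any given threshold. Only the continuity of the sample paths is assumed. The answers involve Frostman measures and Gram determinants of increments, and an extremal mean is obtained from a random tree code. For the Gaussian randomization of an arbitrary uniformly H\"older wavelet series, the formula is attained by the centered series itself. For stationary fields, the criterion is an explicit condition on the spectral measure.
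\end{abstract}

\section{Introduction}

Since the theorem of Paley, Wiener and Zygmund \cite{PWZ} on the nowhere differentiability of Brownian motion, two kinds of local statements on Gaussian processes have been distinguished: those which hold almost surely at a given point, and those which hold almost surely at all points at once. The first kind is covered by the general theory of Gaussian suprema \cite{Ledoux,Talagrand}. For the second kind one usually relies on sufficient conditions, such as Berman's local nondeterminism \cite{Berman}. This paper provides necessary and sufficient conditions in the case of the H\"older exponent.

\begin{definition}
A continuous function $g:\R^d\to\R$ belongs to $C^h(x)$ if $g(y)-P(y)=O(|y-x|^h)$ as $y\to x$ for some polynomial $P$. Its \emph{H\"older exponent} at $x$ is $h_g(x)=\sup\{h\ge0: g\in C^h(x)\}$.
\end{definition}

If $Z$ is a continuous Gaussian field and $x$ is fixed, then $h_Z(x)$ is almost surely equal to a constant $\tilde h_Z(x)$; see \cite{AJT} and Proposition \ref{prop:fixed}. We say that the exponent of $Z$ is \emph{random} if the \emph{exceptional set} $\{x:h_Z(x)\ne\tilde h_Z(x)\}$ is non-empty with positive probability. Esser, Jaffard and Vedel \cite{EJV} asked which processes have a non-random exponent (their question $\mathcal Q_1$), and how far apart $h_Z$ and $\tilde h_Z$ can be for the others (question $\mathcal Q_2$).

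The known answers consist of examples and sufficient conditions. Ayache \cite{Ay13} found multifractional Brownian motions with a random exponent. He later showed that the exponent of a stationary field is not random under a condition on its spectral density \cite{Ay21}. In \cite{EJV}, wavelet series with independent Gaussian coefficients are considered. That paper bounds the gain $h_Z-\tilde h_Z$, proves that it vanishes under a non-sparsity condition, and analyses a lacunary series whose exceptional set has full dimension.

We answer both questions for an arbitrary covariance. Throughout, $X$ is a centered Gaussian field on $\R^d$ with continuous sample paths, $K$ is its covariance, and $\tilde h=\tilde h_X$. The continuous Gaussian fields with covariance $K$ are the fields $X+f$, where $f$ is a deterministic continuous function. Balls are closed, and $\dimH\emptyset=\sup\emptyset=-\infty$.

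The exponent $\tilde h$ measures how well $X$ is locally approximated by polynomials. We compare it with the rate of approximation by arbitrary spaces of bounded dimension. For a compact set $A$, let $w_N(A)$ be the infimum of $\E\dist_{C(A)}(X,L)$ over the subspaces $L\subset C(A)$ of dimension at most $N$, and put
\[
h^*(x)=\sup_{N\ge1}\ \liminf_{r\to0}\frac{\log w_N(B(x,r))}{\log r},
\qquad S=\{x:\tilde h(x)<h^*(x)\}.
\]
When $K$ is locally H\"older continuous, we will see that
\begin{equation}\label{eq:det}
h^*(x)=\sup_{n\ge1}\ \liminf_{r\to0}\frac{\log\Delta_n(x,r)}{2n\log r},
\qquad \Delta_n(x,r)=\max_{y_1,\dots,y_n\in B(x,r)}\det\big(K(y_i,y_k)\big).
\end{equation}
The equality $h^*=\tilde h$ is thus a very weak form of local nondeterminism.

An \emph{increment of order $m$ on $A$} is a signed measure $\ell$ on $A$, of total variation at most $1$, which annihilates the polynomials of degree less than $m$. We write $\ell(g)=\int g\,d\ell$. For $m=1$, the basic example is $\ell(g)=(g(y)-g(z))/2$. Let $\sigma_m(x,r)$ be the largest standard deviation of $\ell(X)$ among the increments of order $m$ on $B(x,r)$. Our answer to $\mathcal Q_1$ is the following.

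\begin{theorem}\label{thm:Q1}
The following assertions are equivalent.
\begin{enumerate}
\item[(a)] Some continuous Gaussian field with covariance $K$ has a random exponent.
\item[(b)] For some continuous $f$, the centered Gaussian field with covariance $K+f\otimes f$ has a random exponent.
\item[(c)] There exist $h>0$, an integer $m>h$ and a probability measure $\nu$ on $\R^d$ such that, for $\nu$-almost every $x$,
\[
\tilde h(x)<h<h^*(x)\qquad\text{and}\qquad \nu(B(x,r))\,\sigma_m(x,r)=O(r^h)\quad(r\to0).
\]
\end{enumerate}
The exceptional set of each field in (a) or (b) is almost surely contained in $S$. If $\dimH S>0$, the three assertions hold, and the field can be chosen so that its exceptional set almost surely has dimension $\dimH S$.
\end{theorem}

The answer to $\mathcal Q_2$ involves all scales together. Write $\vol(Z_1,\dots,Z_n)$ for the square root of the determinant of the covariance matrix of $(Z_1,\dots,Z_n)$, with the value $1$ if $n=0$. For $0<r\le1$, set
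\[
V^m_h(x,r)=\sup\ \vol\Big(\frac{\ell_1(X)}{\rho_1^h},\dots,\frac{\ell_n(X)}{\rho_n^h}\Big),
\]
where $n\ge0$, the radii $\rho_i$ belong to $[r,1]$, and $\ell_i$ is an increment of order $m$ on $B(x,\rho_i)$.

\begin{definition}
Let $h>0$ and $s\ge0$. A probability measure $\nu$ is \emph{$(h,s)$-admissible} if there is an integer $m>h$ such that, for $\nu$-almost every $x$,
\[
h^*(x)>h\qquad\text{and}\qquad \nu(B(x,r))\,V_h^m(x,r)=O(r^s)\quad(r\to0).
\]
For a Borel function $\theta:\R^d\to[0,+\infty]$, we define
\[
\DD(\theta)=\sup\big\{s\ge0:\text{ for some $h$, the set $\{\theta<h\}$ carries an $(h,s)$-admissible measure}\big\}.
\]
\end{definition}

\begin{theorem}\label{thm:Q2}
Let $\xi$ be either the constant $1$ or a standard Gaussian variable independent of $X$. For every continuous $f$ and every Borel threshold $\theta$, almost surely,
\begin{equation}\label{eq:main}
\dimH\{x:h_{X+\xi f}(x)>\theta(x)\}\le\DD(\theta).
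\end{equation}
Given countably many thresholds, there is a continuous $f$ for which equality holds almost surely for all of them. It can be taken arbitrarily close, in the uniform norm, to any given continuous function.
\end{theorem}

Constant thresholds give the decreasing multifractal spectrum, and setting $\theta=+\infty$ outside a Borel set localizes the result to that set. With the thresholds $\tilde h+H$, one obtains a single field $Z=X+\xi f$ such that, almost surely,
\begin{equation}\label{eq:gain}
\forall H\ge0,\qquad\dimH\{x:h_Z(x)>\tilde h_Z(x)+H\}=\DD(\tilde h+H),
\end{equation}
and no choice of $f$ gives a larger dimension.

These two theorems concern all the fields with a given covariance. The choice $f=0$ need not be extremal, and Proposition \ref{prop:kakeya} shows that $\mathcal Q_1$ for one prescribed centered field contains the problems of Besicovitch type on unions of subspaces. However, $f=0$ is extremal for the whole class studied in \cite{EJV}.

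Let $\psi_\la=\Psi^{(i)}(2^j\cdot-k)$ be the Meyer wavelets, indexed by the triples $\la=(i,j,k)$ with $j\ge0$ and $x_\la=k2^{-j}\in[0,1)^d$. Let $F=\sum c_\la\psi_\la$, where $|c_\la|\le C2^{-\gamma j}$ for some $\gamma>0$. Its Gaussian randomization is $X_F=\sum c_\la\chi_\la\psi_\la$, with independent standard Gaussian variables $\chi_\la$. It is shown in \cite{EJV} that $\tilde h_{X_F}=h_F$. Put $\rho_\la(x)=2^{-j}+|x-x_\la|$ and
\[
\Pi_h(x,r)=\prod_\la\max\Big(1,\ \frac{|c_\la|}{\max(r,\rho_\la(x))^h}\Big).
\]
Let $d_N(x,r)$ be the $N$-th largest of the numbers $|c_\la|$ with $\rho_\la(x)\le r$ (or $0$ if there are fewer than $N$). Thus $d_1$ is essentially the wavelet leader.

\begin{theorem}\label{thm:wav}
Let $X=X_F$. For every Borel threshold $\theta$, almost surely,
\[
\dimH\{x:h_{X}(x)>\theta(x)\}=\DD(\theta).
\]
This number is the supremum of the $s\ge0$ such that, for some $h$, the set $\{\theta<h\}$ carries a probability measure $\nu$ with $\nu(B(x,r))\,\Pi_h(x,r)=O(r^s)$ for $\nu$-almost every $x$. Moreover,
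\begin{equation}\label{eq:leaders}
h^*(x)=\sup_{N\ge1}\ \liminf_{r\to0}\frac{\log d_N(x,r)}{\log r}.
\end{equation}
In particular, $X_F$ has a random exponent if and only if condition (c) holds, and its exceptional set almost surely has dimension $\dimH\{h_F<h^*\}$ when this number is positive.
\end{theorem}

The main difficulty is the lower bound in Theorem \ref{thm:Q2}, since nothing is assumed on the dependence between different locations. We treat it as a coding problem. Describing $X$ near $x$ modulo $C^h(x)$, down to the scale $r$, requires about $\log_2V_h^m(x,r)$ bits, while the position of $x$ supplies $-\log_2\nu(B(x,r))$ bits. We store a code in the function $f$, so that $-f$ reproduces the germ of $X$ at the points whose digits describe it.

Random tree codes come from information theory \cite{Jelinek}. Our analysis of the code uses a change of measure along a branch, as in \cite{KP}, and the second moment method on trees, as in \cite{Lyons}. Drifts which create exceptional behaviour have been constructed for hitting problems in \cite{APV,EH}, in the latter paper by sampling an independent process. Irregularity which survives the addition of any continuous function is the idea behind Hunt's prevalence theorem \cite{Hunt}.

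Section \ref{sec:prelim} collects the tools that we need, and Section \ref{sec:upper} contains the upper bounds. The extremal mean is constructed in Section \ref{sec:code}. In Section \ref{sec:crit} we prove Theorem \ref{thm:Q1} and apply it to stationary fields. Section \ref{sec:centered} deals with wavelet series and other centered fields.

\section{Pointwise regularity and Gaussian estimates}\label{sec:prelim}

Let $\osc_m(g,A)$ be the distance in $C(A)$ from $g$ to the polynomials of degree less than $m$. By the Hahn--Banach theorem, it is the supremum of $\ell(g)$ over the increments of order $m$ on $A$. It is classical (see e.g.\ \cite{Jaffard}) that
\begin{equation}\label{eq:osc}
\min(m,h_g(x))=\min\Big(m,\ \liminf_{r\to0}\frac{\log\osc_m(g,B(x,r))}{\log r}\Big).
\end{equation}

Let $Z$ be a centered Gaussian vector in a separable Banach space and $q$ a continuous seminorm. Let $\sigma$ be the largest standard deviation of $\ell(Z)$ among the linear forms with $|\ell|\le q$. We use the following facts; see \cite{Anderson,Ledoux} for the first two.
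\begin{enumerate}
\item[(G1)] If $Q$ is closed, convex and symmetric, then $\PP(Z+f\in Q)\le\PP(Z\in Q)$ for every $f$. Hence adding an independent vector to $Z$ decreases $\PP(Z\in Q)$ and increases $\E q(Z)$.
\item[(G2)] One has $\sigma\le2\E q(Z)$ and $\PP\big(\pm(q(Z)-\E q(Z))>u\sigma\big)\le e^{-u^2/2}$ for $u>0$.
\item[(G3)] For a Gaussian vector of $\R^n$ with any mean, $\PP(\max_i|Z_i|\le1)\le1/\vol(Z_1,\dots,Z_n)$.
\end{enumerate}
The last one is obtained by bounding the density. If $\E q(Z)>0$, it follows that
\begin{equation}\label{eq:small}
\PP\big(q(Z+f)\le u\,\E q(Z)\big)\le C\sqrt u\qquad(u>0)
\end{equation}
with an absolute constant: apply (G1), and then (G3) if $\sigma\ge\sqrt u\,\E q(Z)$ and (G2) otherwise.

For vectors of a real or complex Hilbert space, $\vol$ denotes the square root of the Gram determinant. It is the product of the distances from each vector to the span of the preceding ones. It is therefore submultiplicative when a family is split into subfamilies. It is also bounded on the finite families drawn from a compact set, since boundedly many of these distances exceed $1$. As $\{X(y):y\in B(x,1)\}$ is compact in $L^2$, so is its closed symmetric convex hull, and $V_h^m(x,r)$ is finite.

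\begin{lemma}\label{lem:vol}
If $n$ vectors have norm at most $\Lambda$ and lie within distance $\ep$ of a subspace of dimension at most $N<n$, their volume is at most $(en)^{N/2}\Lambda^N\ep^{n-N}$.
\end{lemma}

\begin{proof}
The volume is the product of the singular values of the family. The first $N$ are at most $\sqrt n\Lambda$. The squares of the others have sum at most $n\ep^2$, so the product of these singular values is at most $(n\ep^2/(n-N))^{(n-N)/2}\le e^{N/2}\ep^{n-N}$.
\end{proof}

\begin{lemma}\label{lem:rank}
Assume that $w_N(A)<w$. There is a constant $C_N$, depending only on $N$, with the following properties.
\begin{enumerate}
\item[(i)] The variables $\ell(X)$, where $\ell$ is a measure on $A$ of total variation at most $1$, lie within distance $C_Nw$ of a subspace of $L^2$ of dimension at most $N$.
\item[(ii)] Let $X=R+R'$, where $R,R'$ are independent centered continuous Gaussian fields. If $\|\ell(R)\|_2\le\sigma$ for all increments of order $m$ on $A$, then $\E\osc_m(R,A)\le C_N(\sigma+w)$.
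\end{enumerate}
\end{lemma}

\begin{proof}
Choose $L$ of dimension at most $N$ with $\E\dist(X,L)<w$, and a linear projection $\pi$ of $C(A)$ onto $L$ of norm at most $N$. By (G1),
\[
\E\|R-\pi R\|_{C(A)}\le(N+1)\,\E\dist(R,L)\le(N+1)w,
\]
so that $\|\ell(R)-\ell(\pi R)\|_2\le2(N+1)w$. The case $R=X$ gives (i). For (ii), write $\pi R=\sum_{i\le N}g_iu_i$ with $u_i\in L$ and independent standard Gaussian variables $g_i$. For every increment $\ell$, we have $|\ell(u_i)|\le\|\ell(\pi R)\|_2\le\sigma+2(N+1)w$. This bounds each $\osc_m(u_i,A)$, and (ii) follows.
\end{proof}

By translating subspaces and increments, one sees that $w_N(B(x,r))$ and $V_h^m(x,r)$ are semicontinuous in $x$. In particular $h^*$ is Borel. The probability space is complete, so that the events concerning dimensions, which are analytic by Frostman's lemma, are measurable. We refer to \cite{Mattila} for this lemma and for the energy method. Note finally that the normalized restriction of an admissible measure to a set of positive measure is admissible.

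\section{General upper bounds}\label{sec:upper}

In this section we work with $X+f$. The same statements for $X+\xi f$ follow by conditioning on $\xi$.

Let $\mathcal B_j$ be the family of balls of radius $2^{-j}$ centered at the points of a maximal $2^{-j-1}$-separated subset of $B(0,j)$. It has $O(j^d2^{dj})$ elements. For every $x$ and every large $j$, some $B\in\mathcal B_j$ satisfies $B(x,2^{-j-1})\subset B\subset B(x,2^{-j+1})$.

\subsection{Pointwise regularity}

\begin{proposition}\label{prop:fixed}
For every $x$, the exponent $h_X(x)$ is almost surely a constant $\tilde h(x)$, and for every $m$,
\begin{equation}\label{eq:fixed}
\min(m,\tilde h(x))=\min\Big(m,\ \liminf_{r\to0}\frac{\log\E\osc_m(X,B(x,r))}{\log r}\Big).
\end{equation}
If $Z=X+f$, then $\tilde h_Z=\min(\tilde h,h_f)$. Almost surely, $h_Z\ge\tilde h_Z$ everywhere and
\begin{equation}\label{eq:exc}
\forall H\ge0,\qquad\{h_Z>\tilde h_Z+H\}=\{h_Z>\tilde h+H\}.
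\end{equation}
\end{proposition}

\begin{proof}
Denote the right side of \eqref{eq:fixed} by $\beta_m(x)$. By (G2) and the Borel--Cantelli lemma, almost surely $\osc_m(X,B)\le j\,\E\osc_m(X,B)$ for all large $j$ and all $B\in\mathcal B_j$. Hence $h_X\ge\beta_m$ everywhere.

If $\beta_m(x)<b<m$, then $r^b/\E\osc_m(X,B(x,r))$ tends to $0$ along a sequence of radii. By \eqref{eq:small} and \eqref{eq:osc}, for each $f$ we have $h_{X+f}(x)\le b$ almost surely. This proves \eqref{eq:fixed} with $\tilde h=\sup_m\beta_m$, and shows that $h_Z(x)\le\tilde h(x)$ almost surely.

Finally, on the event where $h_X\ge\tilde h$ everywhere, we have $h_Z=h_f$ on $\{h_f<\tilde h\}$ and $h_Z\ge\tilde h$ elsewhere. The remaining assertions follow.
\end{proof}

The next result is a general form of the argument of Dvoretzky, Erd\H os and Kakutani \cite{DEK} for nowhere differentiability.

\begin{proposition}\label{prop:star}
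For every continuous $f$, almost surely, $h_{X+f}(x)\le h^*(x)$ for every $x$.
\end{proposition}

\begin{proof}
Fix rationals $0<a<b$ and an integer $m>b$. By (G1) and the Borel--Cantelli lemma, almost surely, for large $j$, every $B\in\mathcal B_j$ with $\osc_m(X+f,B)\le2^{-bj}$ has the deterministic property
\begin{equation}\label{eq:soft}
\PP\big(\osc_m(X,B)\le2^{-bj}\big)\ge2^{-(d+1)j}.
\end{equation}
Let $B$ satisfy \eqref{eq:soft}. Choose increments $\ell_1,\ell_2,\dots$ of order $m$ on $B$ for as long as the conditional standard deviation of $\ell_k(X)$, given the preceding ones, can be made larger than $2^{-aj}$. By (G3), this stops after $n\le(d+1)/(b-a)$ steps.

The increments on $B$ of $R=X-\E[X\mid\ell_1(X),\dots,\ell_n(X)]$ have standard deviation at most $2^{-aj}$. By (G1), $R$ also satisfies \eqref{eq:soft}, and (G2) gives $\E\osc_m(R,B)\le C\sqrt j\,2^{-aj}$. Since $X-R$ takes its values in a space of dimension at most $n$, we get $w_N(B)\le C\sqrt j\,2^{-aj}$, with $N$ independent of $j$. Thus $h_{X+f}(x)>b$ implies $h^*(x)\ge a$.
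\end{proof}

\subsection{The bound on the dimension}

\begin{proposition}\label{prop:upper}
Let $s\ge0$. If $\mathcal H^s(\{h_{X+f}>\theta\})>0$ with positive probability, then $\DD(\theta)\ge s$. Consequently \eqref{eq:main} holds.
\end{proposition}

\begin{proof}
For rationals $h>0$ and $r_0\in(0,1)$, choose any integer $m>h$ and put
\[
G=\big\{x:\ \theta(x)<h<h^*(x)\ \text{ and }\ \osc_m(X+f,B(x,2\rho))\le\rho^h\text{ for all }\rho\le r_0\big\}.
\]
By Proposition \ref{prop:star}, these countably many sets almost surely cover $\{h_{X+f}>\theta\}$. By Frostman's lemma, we can therefore fix one of them, a constant $M$ and an event $\Omega_0$ of positive probability on which $G$ carries a probability measure $\mu$ with $\mu(B(x,r))\le Mr^s$ for all $x,r$. These conditions are Borel in $(X,\mu)$, so $\mu$ can be chosen measurably by the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris}.

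The deterministic measure $\nu=\E[\mu\mid\Omega_0]$ is carried by $\{\theta<h<h^*\}$, and
\[
\nu(B(x,r))\le Cr^s\,\PP\big(G\cap B(x,r)\ne\emptyset\big).
\]
Let $r\le r_0$. If $G$ meets $B(x,r)$, then $\osc_m(X+f,B(x,\rho))\le\rho^h$ for all $\rho\in[r,r_0]$. By (G3), the probability of this event is at most the inverse of the volume of any family of normalized increments with radii in $[r,r_0]$. By submultiplicativity, it is at most $V_h^m(x,r_0)/V_h^m(x,r)$. Hence $\nu$ is $(h,s)$-admissible.
\end{proof}

\section{Construction of an extremal mean}\label{sec:code}

The lower bound in Theorem \ref{thm:Q2} rests on the following statement. The factor $t$ is only needed when $\xi$ is Gaussian, and one may take $t=1$ at first reading.

\begin{proposition}\label{prop:code}
Let $\nu$ be $(h,s)$-admissible, $0<a<h$ and $\delta>0$. Let $X'=tX$, where $t$ is a random variable in $[-1,1]$ independent of $X$. There is a deterministic continuous function $g$, with $\|g\|_\infty\le\delta$ and vanishing outside the $\delta$-neighbourhood of $\supp\nu$, such that
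\[
\PP\Big(\dimH\{x\in\supp\nu:h_{X'+g}(x)\ge a\}\ge s\Big)\ge1-\delta.
\]
\end{proposition}

Its proof occupies the next three subsections. Fix $a<b<c<h$. Let $m$ be given by admissibility, and write $V=V_h^m$ and $r_j=\sqrt d\,2^{-j}$. Denote by $\la_j(x)$ the dyadic cube of generation $j$ which contains $x$.

If the dyadic grid is translated by a uniform vector of $[0,1]^d$, a given $x$ is within distance $2j^{-2}2^{-j}$ of $\partial\la_j(x)$ with probability $O(j^{-2})$. By the Borel--Cantelli lemma and Fubini's theorem, we can fix a translation for which this happens finitely often, for $\nu$-almost every $x$. The same lemma shows that $\nu(\la_j(x))\ge2^{-(d+1)j}$ for large $j$, for $\nu$-almost every $x$. Hence there are a compact set $T\subset\supp\nu$ of positive measure and constants $N,C,J_0$ such that, for $x\in T$ and $j\ge J_0$,
\begin{align}
&\dist(x,\partial\la_j(x))\ge2j^{-2}2^{-j}, && w_N(B(x,r_j))<2^{-hj},\label{eq:T1}\\
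&V(x,r_j)\le2^{(d+2)j}, && \nu(\la_j(x))\,V(x,r_j)\le C2^{-sj}.\label{eq:T2}
\end{align}
We replace $\nu$ by its normalized restriction to $T$. Let $J\ge J_0$ be a large integer; the constants below do not depend on it. Let $\TT_j$ be the set of cubes of generation $j$ which meet $T$, and $\TT=\bigcup_{j\ge J}\TT_j$.

\subsection{Noisy observations along the tree}

We attach to each $\la\in\TT_j$ a finite list of Gaussian variables, called observations. The cube inherits the list of its parent, or the empty list if $j=J$. Suppose that the current list is $O_1,\dots,O_{k-1}$. If some increment $\ell_k$ of order $m$ on $\bar\la$ satisfies
\[
\Var\big(\ell_k(X)\mid O_1,\dots,O_{k-1}\big)>2^{-2bj},
\]
we choose one and append the observation
\[
O_k=\ell_k(X)+\tau_k\zeta_k,\qquad\tau_k=2^{-cj},
\]
where $\zeta_k$ is a new independent standard Gaussian variable. We record its generation $j_k=j$, and repeat for as long as possible. All these choices are deterministic. A cube is \emph{active} if at least one observation is appended at it. Put
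\[
v_k^2=\Var(O_k\mid O_1,\dots,O_{k-1}),\qquad M_\la=\prod_k\frac{v_k}{\tau_k}\,e^{\sqrt{j_k}/2},
\]
where the product runs over the complete list of $\la$.

\begin{lemma}\label{lem:cost}
Let $\ep=(h-c)/2$. If $J$ is large enough, at most $C$ observations are appended at each cube, and for $\la\in\TT_j$,
\[
\nu(\la)M_\la\le C2^{-sj},\qquad\text{and}\qquad\nu(\la)M_\la\le C2^{-(s+\ep)j}\ \text{ if $\la$ is active.}
\]
\end{lemma}

\begin{proof}
Suppose that $O_n$ has just been appended at $\la\in\TT_j$, and take $x\in T\cap\la$. Let $\Gamma$ be the covariance matrix of $(\ell_k(X)/\tau_k)_{k\le n}$, and let $\Gamma_A$ denote its principal submatrices. Then
\[
D_n:=\prod_{k\le n}\frac{v_k^2}{\tau_k^2}=\det(\mathrm{Id}+\Gamma)=\sum_{A\subset\{1,\dots,n\}}\det\Gamma_A.
\]
Put $\Sigma=\sum_{k\le n}j_k$. The selection rule gives $D_n\ge2^{2(c-b)\Sigma}$ and $D_n\ge2D_{n-1}$. On the other hand, $\ell_k$ is an increment on $B(x,r_{j_k})$, so that
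\[
\det\Gamma_A\le V(x,r_j)^2\prod_{k\in A}d^h2^{-2(h-c)j_k}.
\]
Each factor of the last product is at most $1$ when $J$ is large. Since $D_n-D_{n-1}$ is the sum over the $2^{n-1}$ sets $A$ which contain $n$,
\begin{equation}\label{eq:Dn}
2^{2(c-b)\Sigma}\le D_n\le2(D_n-D_{n-1})\le2^n\,V(x,r_j)^2\,d^h2^{-2(h-c)j}.
\end{equation}
We have $n\le\Sigma/J$. If $J\ge1/(c-b)$, then \eqref{eq:T2} and \eqref{eq:Dn} yield $\Sigma\le Cj$. This proves the first assertion.

It also gives $n\le Cj/J$ and $\sum_k\sqrt{j_k}\le Cj/\sqrt J$. For $J$ large, \eqref{eq:Dn} now shows that $M_\la\le2^{-\ep j}V(x,r_j)$ for every active $\la\in\TT_j$. For an arbitrary $\la\in\TT_j$, the number $M_\la$ is that of the smallest active cube containing $\la$, or $1$ if there is none. As $V\ge1$ and $V$ is non-increasing in $r$, we get $M_\la\le V(x,r_j)$. We conclude with \eqref{eq:T2}.
\end{proof}

Along the list of $\la$, the innovations $I_k=(O_k-\E[O_k\mid O_1,\dots,O_{k-1}])/v_k$ are independent standard Gaussian variables. The functions $e_k(y)=\E[X(y)I_k]$ are continuous, and $\E[X\mid O_1,\dots,O_k]=\sum_{i\le k}I_ie_i$. Therefore
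\begin{equation}\label{eq:rec}
v_kI_k=\ell_k\Big(X-\sum_{i<k}I_ie_i\Big)+\tau_k\zeta_k.
\end{equation}
When the list of $\la\in\TT_j$ is complete, the increments of $X-\sum_kI_ke_k$ on $\bar\la$ have standard deviation at most $2^{-bj}$. By Lemma \ref{lem:rank}(ii) and \eqref{eq:T1},
\begin{equation}\label{eq:res}
\E\osc_m\Big(X-\sum_kI_ke_k,\ \bar\la\Big)\le C2^{-bj}.
\end{equation}

\subsection{The random code}

With each observation appended anywhere in the tree, we associate a standard Gaussian variable. These variables are independent of each other and of $(X,t)$. Their family $\eta$ is the \emph{code}. For $\la\in\TT$, let $\eta_1,\dots,\eta_n$ be the variables associated with its list, and define
\[
Y_\la=\sum_{k\le n}\eta_ke_k,\qquad
W_\la=\prod_{k\le n}\frac{v_k}{\tau_k}\exp\Bigg(\frac{\eta_k^2}2-\frac{\big[v_k\eta_k-\ell_k\big(X'-\sum_{i<k}\eta_ie_i\big)\big]^2}{2\tau_k^2}\Bigg).
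\]
The $k$-th factor is the ratio of a Gaussian density to the standard one, evaluated at $\eta_k$. Its integral with respect to the law of $\eta_k$ is $1$. Under the probability $W_\la\,d\PP$, the law of $X'$ is unchanged, and $(\eta_k)_{k\le n}$ is distributed as the solution of \eqref{eq:rec} with $X'$ in place of $X$.

We call $\la\in\TT_j$ \emph{good} if $\eta_k^2\le\sqrt{j_k}$ for all $k\le n$, and
\[
\osc_m(X'-Y_{\la'},\overline{\la'})\le2^{-ai}\qquad\text{whenever }\la\subset\la'\in\TT_i,\quad J\le i\le j.
\]
Let $T_\infty$ be the set of the $x\in T$ such that $\la_j(x)$ is good for every $j\ge J$.

\begin{lemma}\label{lem:survive}
The probability that $\dimH T_\infty\ge s$ tends to $1$ as $J\to+\infty$.
\end{lemma}

\begin{proof}
Put $U_\la=W_\la\mathbf 1_{\{\la\text{ good}\}}$, so that $0\le U_\la\le M_\la$. The expectation of $U_\la$ is the probability that $\la$ is good under $W_\la\,d\PP$. If $t=1$, then \eqref{eq:res}, Markov's inequality and the first assertion of Lemma \ref{lem:cost} give
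\begin{equation}\label{eq:first}
\E U_\la\ge1-C\sum_{j\ge J}\big(2^{-(b-a)j}+e^{-\sqrt j/2}\big)=1-o(1).
\end{equation}
Since \eqref{eq:rec} is linear, goodness is a closed, convex and symmetric condition on $(X',\zeta)$. By (G1), applied conditionally on $t$, the bound \eqref{eq:first} remains true for $|t|\le1$.

Let $\mu_i=\sum_{\la\in\TT_i}U_\la\,\nu|_\la$. Consider the filtration generated by $X'$ and the code up to generation $i$. For $\la\in\TT_j$, the sequence $(\mu_i(\la))_{i\ge j}$ is a non-negative supermartingale. The sets $T\cap\la$ are open and closed in $T$ by \eqref{eq:T1}. Hence $\mu_i$ almost surely converges weakly to a measure $\mu$, which is carried by $T_\infty$.

Let $\la',\la''\in\TT_i$, and let $\la$ be the smallest cube of $\TT$ containing both. Given $X'$ and the variables of the list of $\la$, the ratios $W_{\la'}/W_\la$ and $W_{\la''}/W_\la$ are independent with mean $1$. Thus
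\[
\E[U_{\la'}U_{\la''}]\le\E[U_\la^2]\le M_\la.
\]
If there is no such cube, the bound is $1$. Recall that $M_\la$ changes only at active cubes. Grouping the pairs according to the smallest active cube which contains them, and using Lemma \ref{lem:cost}, we obtain
\begin{equation}\label{eq:second}
\E[\mu_i(T)^2]\le1+\sum_{\la\text{ active}}\nu(\la)^2M_\la\le1+C\sum_{j\ge J}2^{-\ep j}=1+o(1).
\end{equation}
In the same way, for $J\le j\le i$,
\begin{equation}\label{eq:energy}
\E\sum_{\la\in\TT_j}\mu_i(\la)^2\le\sum_{\la\in\TT_j}\nu(\la)^2M_\la+\sum_{j'>j}\ \sum_{\la\in\TT_{j'}\text{ active}}\nu(\la)^2M_\la\le C2^{-sj}.
\end{equation}
By \eqref{eq:second}, $\mu_i(T)$ converges in $L^1$. Hence \eqref{eq:first} and \eqref{eq:second} give
\[
\PP(\mu\ne0)\ge\frac{(\E\mu(T))^2}{\E[\mu(T)^2]}\ge1-o(1).
\]
By \eqref{eq:energy} and Fatou's lemma, $\int\sum_j2^{s'j}\mu(\la_j(x))\,d\mu(x)$ is almost surely finite for every $s'<s$. The mass distribution principle shows that $\dimH T_\infty\ge s$ almost surely on $\{\mu\ne0\}$.
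\end{proof}

\subsection{From the code to a function}

\begin{proof}[Proof of Proposition \ref{prop:code}]
For $\la\in\TT_j$, let $u_\la=Y_\la-Y_{\hat\la}$, where $\hat\la$ is the parent of $\la$, and $Y_{\hat\la}=0$ if $j=J$. Let $P_\la$ be a best uniform approximation of $u_\la$ on $\bar\la$ by a polynomial of degree less than $m$. Choose a continuous function $0\le\phi_\la\le1$ which vanishes outside $\la$ and equals $1$ at the points of $\la$ whose distance to $\partial\la$ is at least $j^{-2}2^{-j}$. Put $\delta_J=\delta/2$ and $\delta_j=2^{1+a}2^{-aj}$ for $j>J$, and define
\[
g=-\sum_{j\ge J}\ \sum_{\la\in\TT_j}\mathbf 1_{\{\osc_m(u_\la,\bar\la)\le\delta_j\}}\ \phi_\la\,(u_\la-P_\la).
\]
This function depends on the code only. The contribution of generation $j$ is bounded by $\delta_j$. For $J$ large, $g$ is therefore continuous and has the required size and support.

Let $\Omega_J$ be the event that $\dimH T_\infty\ge s$ and that $\osc_m(X',\bar\la)\le\delta/4$ for all $\la\in\TT_J$. By Lemma \ref{lem:survive} and the continuity of $X$, we can choose $J$ such that $\PP(\Omega_J)>1-\delta$ and $2^{-aJ}\le\delta/4$.

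Assume that $\Omega_J$ occurs, and let $x\in T_\infty$. By goodness and the triangle inequality, the indicator is equal to $1$ for each of the cubes $\la_j(x)$. On the ball $B_j=B(x,j^{-2}2^{-j})$, the functions $\phi_{\la_i(x)}$ with $J\le i\le j$ are equal to $1$, by \eqref{eq:T1}. On this ball, the generations $J,\dots,j$ of $g$ thus add up to $-Y_{\la_j(x)}$ plus a polynomial of degree less than $m$. It follows that
\[
\osc_m(X'+g,B_j)\le2^{-aj}+\sum_{i>j}\delta_i\le C2^{-aj}.
\]
By \eqref{eq:osc}, $h_{X'+g}(x)\ge a$. Since the code is independent of $X'$, Fubini's theorem provides a value of $\eta$ for which the conditional probability of $\Omega_J$ is at least $1-\delta$. The corresponding $g$ has all the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Q2}}

Only the lower bound remains. Consider one of the given thresholds $\theta$ with $\DD(\theta)\ge0$. For a sequence of values of $s$ tending to $\DD(\theta)$, we can find, after restriction, an $(h,s)$-admissible measure $\nu$ whose support is a compact subset of $\{\theta<a\}$ for some $a<h$. It is therefore enough to find $f$ such that
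\begin{equation}\label{eq:task}
\dimH\{x\in\supp\nu:h_{X+\xi f}(x)\ge a\}\ge s\qquad\text{almost surely}
\end{equation}
for countably many given quadruples $(\nu,h,s,a)$.

If $\nu$ has an atom $x$, then $s=0$ and $V_h^m(x,r)$ is bounded, so that $\sigma_m(x,r)=O(r^h)$. Lemma \ref{lem:rank}(ii) and \eqref{eq:fixed} give $\tilde h(x)\ge h$. In this case, \eqref{eq:task} holds as soon as $h_f(x)=+\infty$.

Form a sequence of requirements in which each of these atoms appears once, and each quadruple with a non-atomic measure appears infinitely often. Attach a point $x_n$ to the $n$-th requirement: the atom in the first case, and a point of $\supp\nu$ in the second. The support of a non-atomic measure is uncountable, so the $x_n$ can be taken distinct.

Start from any continuous $f_0$ and any $\ep>0$. We construct continuous functions $f_n$, and compact sets $L_n$ containing no $x_i$ with $i>n$. At step $n$, choose $\rho_n\in(0,1)$ with $2\rho_n<\dist(x_n,L_1\cup\dots\cup L_{n-1})$, and put $\ep_n=\ep2^{-n}\rho_n^n$. Modify $f_{n-1}$ inside $B(x_n,\rho_n)$, by at most $\ep_n$, so that it becomes constant on a smaller ball $B(x_n,3\rho_n')$. If the requirement is an atom, this defines $f_n$, and we set $L_n=\{x_n\}$.

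Otherwise, choose a compact set $L_n\subset B(x_n,\rho'_n)\cap\supp\nu$ of positive measure which avoids all the $x_i$. Choose $u>0$ with $\PP(|\xi|<u)\le2^{-n}$. Apply Proposition \ref{prop:code} to the normalized restriction of $\nu$ to $L_n$, with
\[
t=(u/\xi)\mathbf 1_{\{|\xi|\ge u\}},\qquad\delta=\min(u\ep_n,\rho_n',2^{-n}).
\]
Define $f_n$ by adding $g/u$ to the modified function. When $|\xi|\ge u$, the field $X+\xi f_n$ coincides near $L_n$ with $(\xi/u)(tX+g)$, up to a constant. Hence
\[
\PP\big(\dimH\{x\in L_n:h_{X+\xi f_n}(x)\ge a\}\ge s\big)\ge1-2^{1-n}.
\]

The sequence $(f_n)$ converges uniformly to a function $f$ with $\|f-f_0\|_\infty\le2\ep$. If $x\in L_i$ and $n>i$, then $f_n-f_{n-1}$ vanishes near $x$, and
\[
|f_n(y)-f_{n-1}(y)|\le2\ep\,2^{-n}\min(1,|y-x|)^n\qquad\text{for all }y.
\]
Thus $f-f_i$ vanishes to infinite order at every point of $L_i$, and the later steps do not change the exponents on $L_i$. Each atom therefore satisfies $h_f(x)=+\infty$. For each of the other quadruples, the inequality in \eqref{eq:task} has probability at least $1-2^{1-n}$ for infinitely many $n$, hence probability one. \qed

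\medskip
To obtain \eqref{eq:gain}, apply the theorem to the thresholds $\tilde h+H$ with $H$ rational, and use \eqref{eq:exc}. For any $H$, each side of \eqref{eq:gain} is the supremum of its values at the rationals $H'>H$.

\section{The criterion for a random exponent}\label{sec:crit}

\subsection{Small gains of regularity}

At a point of $S$, the volume $V_a^m$ grows slowly when $a$ is close to $\tilde h(x)$.

\begin{lemma}\label{lem:slow}
Let $\kappa>1$, $a>0$, $u<a$ and $\kappa a<h<m$. Assume that $\tilde h(x)>u$ and $w_N(B(x,r))=O(r^h)$. For $r\in(0,1]$, let $r_*$ be the infimum of the $\rho\in[r,1]$ such that $\sigma_m(x,\rho)>\rho^a$, with $r_*=1$ if there is none. Then, for a constant $C$ independent of $r$,
\[
V_a^m(x,r)\le Cr_*^{-M(a-u)},\qquad\text{where}\quad M=1+\frac{N\kappa}{\kappa-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fixed} and (G2), we can choose $r_0<1$ such that $\sigma_m(x,\rho)\le\rho^u$ and $C_Nw_N(B(x,\rho))<\rho^{\kappa a}/2$ for $\rho\le r_0$. We split a family of normalized increments $\ell(X)/\rho^a$ according to the radius $\rho$. Those with $\rho<r_*$ have norm at most $1$. Those with $\rho\ge r_0^\kappa$ have volume at most $V_a^m(x,r_0^\kappa)$. The other radii are covered by the intervals $[\rho_k,\rho_{k+1}]$, where $\rho_k=r_*^{\kappa^{-k}}$, $k\ge0$ and $\rho_{k+1}\le r_0$. There are $O(\log\log(3/r_*))$ such intervals.

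The vectors of the $k$-th group have norm at most $\rho_k^{-(a-u)}$. By Lemma \ref{lem:rank}(i), applied to $B(x,\rho_{k+1})$, they lie within distance $\rho_{k+1}^{\kappa a}/(2\rho_k^a)=1/2$ of a subspace of dimension at most $N$. By Lemma \ref{lem:vol}, their volume is at most $C\rho_k^{-N(a-u)}$, whatever their number. The product of these bounds is $r_*^{-N(a-u)\kappa/(\kappa-1)}$ at most, up to a power of $\log(3/r_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q1}]
The fields in (a) and (b) are the fields $X+\xi f$. By Proposition \ref{prop:fixed}, their exceptional set is almost surely $\{h_{X+\xi f}>\tilde h\}$, and it is contained in $S$ by Proposition \ref{prop:star}. By Theorem \ref{thm:Q2}, each of (a) and (b) is equivalent to $\DD(\tilde h)\ge0$. This implies (c), because $V_h^m(x,r)\ge\sigma_m(x,r)/r^h$.

Now let $\nu$ be any probability measure which charges $\{\tilde h<h<h^*\}$, and let $m>h$. There exist $N$ and $h_1<h$ such that $\nu$ charges
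\[
E=\{x:\tilde h(x)<h_1\text{ and }w_N(B(x,r))=O(r^h)\}.
\]
Fix $\kappa\in(1,h/h_1)$. For every $\ep>0$ there is $a\in(0,h_1]$ such that $\nu$ charges $E\cap\{a-\ep<\tilde h<a\}$. Let $\nu'$ be the normalized restriction of $\nu$ to this set. At each of its points, $\tilde h<a<h^*$, and Lemma \ref{lem:slow} gives
\begin{equation}\label{eq:slow}
V_a^m(x,r)=O(r_*^{-M\ep}),
\end{equation}
where $M$ does not depend on $\ep$.

Assume that $\nu$ is as in (c). If $\rho\in[r,1]$ and $\sigma_m(x,\rho)>\rho^a$, then $\nu(B(x,r))\le\nu(B(x,\rho))\le C_x\rho^{h-a}$. Hence $\nu(B(x,r))=O(r_*^{h-h_1})$. If $M\ep\le h-h_1$, then $\nu'$ is $(a,0)$-admissible by \eqref{eq:slow}, and $\DD(\tilde h)\ge0$.

Finally, let $0<s<\dimH S$, and let $\nu$ be a probability measure on $S$ with $\nu(B(x,r))\le Cr^s$. It charges $\{\tilde h<h<h^*\}$ for some $h$. Since $r_*\ge r$, the measure $\nu'$ is $(a,s-M\ep)$-admissible for small $\ep$. Thus $\DD(\tilde h)\ge\dimH S$, and Theorem \ref{thm:Q2} gives the last assertion.
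\end{proof}

\subsection{Determinants and stationary fields}

\begin{proposition}
If $K$ is locally H\"older continuous, then \eqref{eq:det} holds.
\end{proposition}

\begin{proof}
If $w_N(B(x,r))=O(r^h)$, Lemmas \ref{lem:rank}(i) and \ref{lem:vol} give $\Delta_n(x,r)=O(r^{2h(n-N)})$ for every $n>N$. Hence the right side of \eqref{eq:det} is at least $h^*(x)$.

Conversely, assume that $\Delta_n(x,r)\le r^{2nh}$ for small $r$, with $h>0$. Choose $y_1,\dots,y_n$ in $B(x,r)$ successively, each maximizing the conditional variance of $X(y)$ given the preceding values. These variances are non-increasing and their product is at most $\Delta_n(x,r)$. The field $R=X-\E[X\mid X(y_1),\dots,X(y_{n-1})]$ therefore has variance at most $r^{2h}$ on the ball. Its canonical metric is dominated by that of $X$, which is H\"older continuous. Dudley's entropy bound \cite{Ledoux} gives
\[
w_n(B(x,r))\le\E\sup_{B(x,r)}|R|\le Cr^h\sqrt{\log(1/r)},
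\]
so that $h^*(x)\ge h$.
\end{proof}

For stationary fields we obtain a necessary and sufficient counterpart of the monofractality theorem of \cite{Ay21}. Let $\mm$ be the spectral measure, so that $K(y,z)=\int e^{i(y-z)\cdot\omega}\,d\mm(\omega)$. Let $\mm_N(R)$ be the infimum of the mass left outside $N$ balls of radius $R$ with arbitrary centers. Put
\[
\alpha=\liminf_{R\to\infty}\frac{-\log\mm(\{|\omega|>R\})}{2\log R},\qquad
\alpha^*=\sup_{N\ge1}\ \liminf_{R\to\infty}\frac{-\log\mm_N(R)}{2\log R}.
\]

\begin{corollary}
Let $X$ be stationary with $\alpha>0$. Then $\tilde h=\alpha$ and $h^*=\alpha^*$. If $\alpha^*=\alpha$, then for every continuous $f$, almost surely, $h_{X+f}=\min(\alpha,h_f)$ everywhere. If $\alpha^*>\alpha$, then for some continuous $f$ the exceptional set of $X+f$ almost surely has dimension $d$.
\end{corollary}

\begin{proof}
The measure $\mm$ has finite moments of all orders less than $2\alpha$. Thus $K$ is H\"older continuous, and Kolmogorov's criterion, applied to $X$ and its derivatives, gives $\tilde h\ge\alpha$. If $h<\min(m,\tilde h)$, then \eqref{eq:fixed}, applied to finite differences, gives $\int|e^{iy\cdot\omega}-1|^{2m}d\mm(\omega)=O(|y|^{2h})$. Averaging over $|y|\le1/R$ yields $h\le\alpha$. Hence $\tilde h=\alpha$.

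Assume that $\mm_N(R)<R^{-2h}$ for large $R$, and let $\ep>0$ and $|y|\le R^{-1-\ep}$. On each of the $N$ balls, expand $\omega\mapsto e^{iy\cdot\omega}$ to a fixed order larger than $h/\ep$. These functions then lie within $O(R^{-h})$ of a subspace of $L^2(\mm)$ of bounded dimension. Lemma \ref{lem:vol} and \eqref{eq:det} give $h^*\ge h/(1+\ep)$. Hence $h^*\ge\alpha^*$.

For the converse, we use the Cauchy--Binet formula
\[
\det\big(K(y_p,y_q)\big)=\frac1{n!}\int\big|\det(e^{iy_p\cdot\omega_q})\big|^2\,d\mm^{\otimes n}(\omega_1,\dots,\omega_n).
\]
Let $\varphi$ be the characteristic function of the uniform law on $B(0,1)$. Averaging over independent uniform points $y_p\in B(0,r)$, and using the same formula again, we get
\[
\Delta_n(0,r)\ge\int\det\big(\varphi(r(\omega_p-\omega_q))\big)\,d\mm^{\otimes n}.
\]
The integrand is non-negative. If $r=A/R$ with $A$ large enough in terms of $n$, it is at least $1/2$ whenever the $\omega_p$ are at mutual distances larger than $R$. Choosing the $\omega_p$ one at a time shows that this set has measure at least $\mm_n(R)^n$. Thus $\Delta_n(0,A/R)\ge\mm_n(R)^n/2$, and $h^*\le\alpha^*$. The dichotomy follows from Theorem \ref{thm:Q1}, since $S$ is empty or equal to $\R^d$.
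\end{proof}

\section{Centered fields}\label{sec:centered}

\subsection{Gaussian wavelet randomization}

We use Jaffard's criterion \cite{Jaffard}. If a bounded function $g$ belongs to $C^h(x)$, its wavelet coefficients $C_\la=2^{dj}\int g\psi_\la$ satisfy $|C_\la|\le C\rho_\la(x)^h$. Conversely, for a uniformly H\"older series $g=\sum C_\la\psi_\la$, this estimate implies $h_g(x)\ge h$. The second moment computation below follows the method used for random coverings in \cite{Kahane}.

\begin{proof}[Proof of Theorem \ref{thm:wav}]
Let $\DD'(\theta)$ be the supremum defined with $\Pi_h$.

\smallskip
\emph{Step 1: $\DD(\theta)\le\DD'(\theta)$.} By Theorem \ref{thm:Q2}, it suffices to bound $\dimH\{h_{X+f}>\theta\}$ by $\DD'(\theta)$ for every continuous $f$. The question is local, so we may assume that $f$ is bounded. The coefficients $C_\la$ of $X+f$ are independent Gaussian variables with variances $c_\la^2$. We repeat the proof of Proposition \ref{prop:upper} with
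\[
G=\big\{x:\ \theta(x)<h\ \text{ and }\ |C_\la|\le(\rho_\la(x)/2)^h\text{ whenever }\rho_\la(x)\le2r_0\big\}.
\]
If $G$ meets $B(x,r)$ with $r\le r_0$, then $|C_\la|\le\max(r,\rho_\la(x))^h$ whenever $\rho_\la(x)\le r_0$. This has probability at most $\Pi_h(x,r_0)/\Pi_h(x,r)$, which gives the claim.

\smallskip
\emph{Step 2: $\dimH\{h_X>\theta\}\ge\DD'(\theta)$ almost surely.} Let $\nu,h,s$ be as in the definition of $\DD'(\theta)$. Take $b<h$ close to $h$, and put $\ep=(h-b)/(2h)$. After restriction, $\nu$ is carried by a compact set $T\subset\{\theta<b\}$, and
\begin{equation}\label{eq:unif}
\nu(B(x,r))\,\Pi_h(x,r)\le Cr^s\qquad(x\in T,\ r>0).
\end{equation}
Let $r_0$ be small. Let $A_\la(\rho)$ be the event $\{|c_\la\chi_\la|\le\rho^b\}$ if $\rho<\min(r_0,|c_\la|^{1/b})$, and the whole probability space otherwise. These events increase with $\rho$. In the first case, if $\rho\ge2^{-j}$, then $|c_\la|\le1$, so that $z=|c_\la|/(2\rho)^h$ is at most $\rho^{-h}$, and
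\begin{equation}\label{eq:q}
\frac1{\PP(A_\la(\rho))}\le\frac{2|c_\la|}{\rho^b}=2^{1+h}\rho^{h-b}z\le\rho^{h\ep}z\le z^{1-\ep}.
\end{equation}

Let $T_n$ be the set of the $x\in T$ such that $A_\la(\rho_\la(x))$ occurs for every $\la$ of generation at most $n$. These sets are compact and decreasing. For $x,y\in T$, the number $\bar\rho_\la=\max(\rho_\la(x),\rho_\la(y))$ satisfies $2\bar\rho_\la\ge\max(|x-y|,\rho_\la(x))$. By independence and \eqref{eq:q},
\[
\frac{\PP(x,y\in T_n)}{\PP(x\in T_n)\,\PP(y\in T_n)}=\prod_{\la:\,j\le n}\frac1{\PP(A_\la(\bar\rho_\la))}\le\Pi_h(x,|x-y|)^{1-\ep},
\]
where $\Pi_h(x,0)$ is understood as a limit.

The measure $d\mu_n(x)=\mathbf 1_{T_n}(x)\,d\nu(x)/\PP(x\in T_n)$ has expected mass $1$. By \eqref{eq:unif},
\[
\E\iint\frac{d\mu_n(x)\,d\mu_n(y)}{|x-y|^{(1-\ep)s}}\le C\iint\frac{d\nu(x)\,d\nu(y)}{\nu(B(x,|x-y|))^{1-\ep}}\le\frac C\ep,
\]
because $\nu(\{y:\nu(B(x,|x-y|))\le u\})\le u$ for every $u>0$. In particular, the second moment of $\mu_n(T)$ is bounded. By the Paley--Zygmund and Markov inequalities, with positive probability, infinitely many $\mu_n$ have mass at least $1/2$ and energy below a fixed constant. A weak limit point then shows that $\dimH\bigcap_nT_n\ge(1-\ep)s$.

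Let $x\in\bigcap_nT_n$ and $\rho_\la(x)<r_0$. Then either $|c_\la\chi_\la|\le\rho_\la(x)^b$ or $|c_\la|\le\rho_\la(x)^b$. Almost surely $|\chi_\la|\le C\sqrt{1+j}$ for all $\la$, and so $|c_\la\chi_\la|\le C_\delta|c_\la|^{1-\delta}$ for every $\delta\in(0,1)$. Jaffard's criterion gives $h_X(x)\ge b>\theta(x)$.

The function $h_X$ is unchanged when finitely many $\chi_\la$ are modified. By the zero--one law, $\dimH\{h_X>\theta\}\ge(1-\ep)s$ almost surely, and we let $b$ tend to $h$. Together with Step 1 and \eqref{eq:main}, this shows that the dimension is almost surely equal to $\DD(\theta)=\DD'(\theta)$.

\smallskip
\emph{Step 3: proof of \eqref{eq:leaders}.} Let $h,\ep>0$, and assume that $d_N(x,r)\le r^h$ for small $r$. Write $X=X_1+X_2+X_3$, where $X_1$ contains the terms with $\rho_\la(x)>r$, and $X_2$ contains the $N-1$ remaining terms with the largest $|c_\la|$. The derivatives of order $p$ of $\psi_\la$ at $y$ are bounded by $C_p\,\rho_\la(y)^{-p}(1+2^j|y-x_\la|)^{-d-1}$. The expected supremum on $B(x,r/2)$ of those of $X_1$ is therefore $O(r^{-p})$. Taking $p\ge h/\ep$, we see that $X_1$ is within expected distance $O(r^h)$ of a polynomial of degree less than $p$ on $B(x,r^{1+\ep})$. Moreover,
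\[
\E\|X_3\|_\infty\le C\sum_j\sqrt{1+j}\,\min(r^h,2^{-\gamma j})=O(r^h\log^2(1/r)).
\]
Since $X_2$ lies in a space of dimension less than $N$, we get $h^*(x)\ge h/(1+\ep)$.

Conversely, assume that $w_N(B(x,r))<r^h$ for small $r$, and let $\rho_\la(x)\le r^{1+\ep}$. In the integral $c_\la\chi_\la=2^{dj}\int X\psi_\la$, the part outside $B(x,r)$ has $L^2$ norm $O(r^h)$, by the fast decay of the wavelets. By Lemma \ref{lem:rank}(i), these orthogonal variables all lie within $O(r^h)$ of a subspace of dimension at most $N$. Among $N+1$ orthonormal vectors, one is at distance at least $(N+1)^{-1/2}$ from such a subspace. Hence $d_{N+1}(x,r^{1+\ep})=O(r^h)$, and \eqref{eq:leaders} follows.

The last assertion is the case $\theta=\tilde h$, combined with the proof of Theorem \ref{thm:Q1}.
\end{proof}

\begin{remark}
The lacunary series of \cite{EJV} has about $2^{\eta j}$ equally spaced coefficients of size $2^{-\alpha j}$ at each generation $j$ of a very sparse sequence. Boundedly many of the coefficients with $\rho_\la(x)\le r$ exceed $r^{\alpha/\eta}$, so $h^*\ge\alpha/\eta$. The full dimension of the exceptional set, proved in that paper, is thus a consequence of the deterministic identity $\dimH\{h_F<\alpha/\eta\}=1$.
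\end{remark}

\subsection{General centered fields}

The following example explains why the general theorems are stated for a covariance rather than for one field.

\begin{proposition}\label{prop:kakeya}
Let $\mathcal L$ be a non-empty compact family of $k$-dimensional subspaces of $\R^n$, with $k<n$. There is a centered continuous Gaussian process on $\R$, depending linearly on a standard Gaussian vector $\chi\in\R^n$, whose exceptional set is non-empty exactly when $\chi\in\bigcup_{L\in\mathcal L}L$.
\end{proposition}

\begin{proof}
By restricting a H\"older space-filling curve, we obtain a compact set $T\subset[0,1]$ and a $\beta$-H\"older map, with $\beta\in(0,1)$, from $T$ onto the orthogonal projections with kernel in $\mathcal L$. Extend it affinely on the bounded gaps of $T$ and by constants on the unbounded ones, and add $\min(1,\dist(x,T))\,\mathrm{Id}$. The resulting matrix $A(x)$ is $\beta$-H\"older in $x$, and positive definite for $x\notin T$.

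Take $0<\alpha<\beta$, and let $u=(u_1,\dots,u_n)$, where $u_i$ is the sum of the terms $2^{-\alpha j}\Psi(2^j\cdot-l)$ with $l\in\mathbb Z$, $j\ge0$ and $j\equiv i$ modulo $n$. By Jaffard's criterion, each non-zero linear combination of the $u_i$ has exponent $\alpha$ everywhere. The process $X(x)=\langle A(x)\chi,u(x)\rangle$ satisfies
\[
X(y)=\langle A(x)\chi,u(y)\rangle+O(|y-x|^\beta).
\]
Hence $h_X(x)=\alpha$ if $A(x)\chi\ne0$, and $h_X(x)\ge\beta$ otherwise.
\end{proof}

The exponent of this process is random if and only if the union of the subspaces has positive Lebesgue measure. An answer to $\mathcal Q_1$ for every individual centered field would thus have to decide which compact families of subspaces cover a null set. This difficulty disappears when the mean is free, or when a perturbation of rank one is allowed: here $h^*=+\infty$, and Theorem \ref{thm:Q1} gives an exceptional set of dimension one for every $\mathcal L$.

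\begin{thebibliography}{99}

\bibitem{Anderson} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.}, 6:170--176, 1955.

\bibitem{APV} T.~Antunovi\'c, Y.~Peres, and B.~Vermesi. Brownian motion with variable drift can be space-filling. arXiv:1003.0228, 2010.

\bibitem{Ay13} A.~Ayache. Continuous Gaussian multifractional processes with random pointwise H\"older regularity. \emph{J. Theoret. Probab.}, 26:72--93, 2013.

\bibitem{Ay21} A.~Ayache. On the monofractality of many stationary continuous Gaussian fields. \emph{J. Funct. Anal.}, 281:109111, 2021.

\bibitem{AJT} A.~Ayache, S.~Jaffard, and M.~S. Taqqu. Wavelet construction of generalized multifractional processes. \emph{Rev. Mat. Iberoam.}, 23:327--370, 2007.

\bibitem{Berman} S.~M. Berman. Local nondeterminism and local times of Gaussian processes. \emph{Indiana Univ. Math. J.}, 23:69--94, 1973.

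\bibitem{DEK} A.~Dvoretzky, P.~Erd\H os, and S.~Kakutani. Nonincrease everywhere of the Brownian motion process. In \emph{Proc. Fourth Berkeley Symposium}, vol.~II, pages 103--116, 1961.

\bibitem{EH} M.~Erraoui and Y.~Hakiki. Fractional Brownian motion with deterministic drift: how critical is drift regularity in hitting probabilities. arXiv:2306.10922, 2023.

\bibitem{EJV} C.~Esser, S.~Jaffard, and B.~Vedel. Gaussian processes with random pointwise regularity. arXiv:2611.16465, 2026.

\bibitem{Hunt} B.~R. Hunt. The prevalence of continuous nowhere differentiable functions. \emph{Proc. Amer. Math. Soc.}, 122:711--717, 1994.

\bibitem{Jaffard} S.~Jaffard. Wavelet techniques in multifractal analysis. \emph{Proc. Sympos. Pure Math.}, 72(2):91--151, 2004.

\bibitem{Jelinek} F.~Jelinek. Tree encoding of memoryless time-discrete sources with a fidelity criterion. \emph{IEEE Trans. Inform. Theory}, 15:584--590, 1969.

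\bibitem{Kahane} J.-P. Kahane. \emph{Some Random Series of Functions}. Cambridge University Press, second edition, 1985.

\bibitem{KP} J.-P. Kahane and J.~Peyri\`ere. Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.}, 22:131--145, 1976.

\bibitem{Kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Ledoux} M.~Ledoux. Isoperimetry and Gaussian analysis. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1994)}, Lecture Notes in Math. 1648, pages 165--294. Springer, 1996.

\bibitem{Lyons} R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.}, 20:2043--2088, 1992.

\bibitem{Mattila} P.~Mattila. \emph{Geometry of Sets and Measures in Euclidean Spaces}. Cambridge University Press, 1995.

\bibitem{PWZ} R.~E.~A.~C. Paley, N.~Wiener, and A.~Zygmund. Notes on random functions. \emph{Math. Z.}, 37:647--668, 1933.

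\bibitem{Talagrand} M.~Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.

\end{thebibliography}

\end{document}
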